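\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of pathwise uniqueness for singular SVEs]{A short proof of pathwise uniqueness for singular stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of the pathwise uniqueness theorem of Mytnik--Salisbury and Pr\"omel--Scheffels for stochastic Volterra equations with kernel $(t-s)^{-\alpha}$, Lipschitz drift and $\xi$-H\"older diffusion coefficient. The proof needs no compatibility condition between the two coefficients, and it includes the critical exponent $\xi=\frac{1}{2(1-\alpha)}$.
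\end{abstract}

\maketitle

\section{Introduction}

This note concerns the scalar stochastic Volterra equation (SVE)
\begin{equation}\label{eq:SVE}
  X_t=x_0(t)+\int_0^t (t-s)^{-\alpha}\mu(s,X_s)\dd s+\int_0^t (t-s)^{-\alpha}\sigma(s,X_s)\dd B_s,\quad t\in[0,T],
\end{equation}
with $\alpha\in[0,\frac12)$ and a Brownian motion $B$. For a Lipschitz drift $\mu$ and a $\xi$-H\"older diffusion coefficient $\sigma$, we prove pathwise uniqueness whenever $\xi\in[\frac{1}{2(1-\alpha)},1]$.

The theory of SVEs with Lipschitz coefficients goes back to Berger and Mizel~\cite{BM80}; see \cite{CD01} for singular kernels. Much of the interest in H\"older coefficients comes from rough volatility models~\cite{ER19}. If the kernel is regular, solutions are semimartingales, and the method of Yamada and Watanabe~\cite{YW71} reaches the exponent~$\frac12$, see \cite{AE19,PS23}. For $\alpha>0$ in \eqref{eq:SVE}, this semimartingale structure is lost.

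Mytnik and Salisbury~\cite{MS15} proved pathwise uniqueness for $\xi>\frac{1}{2(1-\alpha)}$ when the drift does not depend on the solution. Pr\"omel and Scheffels~\cite[Theorem~2.3]{PS25} extended this to time-inhomogeneous coefficients and Lipschitz drifts whose increments are locally dominated by those of~$\sigma$. Both proofs follow the strategy of \cite{MPS06}. They lift the SVE to a stochastic partial differential equation, iteratively improve the modulus of continuity of the difference of two solutions near its zeros, and then carry out a Yamada--Watanabe argument with spatial test functions. In \cite{PS25} the drift requires a Girsanov transformation in addition. We know of no other proof. Recent preprints of Xiong and Zheng~\cite{XZ26} and of Huber~\cite{Hub26} show that uniqueness can fail below $\frac{1}{2(1-\alpha)}$. For $\alpha>0$ they leave the critical exponent open, and uniqueness there is conjectured in \cite[Section~1.3]{Hub26}.

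Our proof works directly with the difference $Z$ of two solutions and uses none of these tools. It rests on two observations. First, a Volterra process whose noise vanishes while the process is near zero satisfies a Tanaka inequality without local time, so its first absolute moment is controlled by its drift alone. Second, $Z$ is close to such a process. Indeed, where $|Z|$ is at most of order~$\delta$, its noise coefficient is at most of order $\delta^\xi$. We replace this part of the noise by its moving average over a window of length $\epsilon$, which is a drift. This displaces $Z$ by about $\delta^\xi\epsilon^{1/2-\alpha}$, and the new drift has size about $\delta^\xi\epsilon^{-1/2}$. One can keep the displacement of order $\delta$ and the drift bounded exactly when $\xi\geq\frac{1}{2(1-\alpha)}$. The drift then even tends to zero, because the time spent in $\{0<|Z|<2\delta\}$ does.

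The closest earlier argument is the one by which Li, Xiong and Yang~\cite{LXY26} settled the critical exponent $\frac34$ for the stochastic heat equation. From them we take the idea of comparing $Z$ with a process that has a truncated noise coefficient, with the truncation level matched to a short time scale, and that obeys an $L^1$ bound independent of this coefficient. Their comparison process is linear and is restarted along a time grid. Its $L^1$ bound comes from a positivity result, which they prove by smoothing the noise and applying It\^o's formula. Here the moving average replaces the grid, and the truncation removes the noise on a whole neighbourhood of zero. The $L^1$ bound then follows from a known convexity inequality for fractional derivatives, whose short proof we include.

\medskip

\noindent\textbf{Organization of the paper:} The theorem is stated in Section~\ref{sec:main} and proved in four steps in Section~\ref{sec:proof}. Sections~\ref{sec:step1}--\ref{sec:step3} supply the results used in the first three steps.

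\section{Main result}\label{sec:main}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\P)$ that satisfies the usual conditions and carries an $(\mathcal F_t)$-Brownian motion $B$. The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
  Let $\alpha\in[0,\frac12)$, $\xi\in[\frac{1}{2(1-\alpha)},1]$ and $p\in(\frac{2}{1-2\alpha},\infty)$. The function $x_0\colon[0,T]\to\R$ is continuous, and $\mu,\sigma\colon[0,T]\times\R\to\R$ are Borel measurable. There are constants $C_{\mu,\sigma},C_\mu,C_\sigma>0$ such that, for all $t\in[0,T]$ and $x,y\in\R$,
  \begin{enumerate}
    \item[(i)] $|\mu(t,x)|+|\sigma(t,x)|\leq C_{\mu,\sigma}(1+|x|)$;
    \item[(ii)] $|\mu(t,x)-\mu(t,y)|\leq C_\mu|x-y|$ and $|\sigma(t,x)-\sigma(t,y)|\leq C_\sigma|x-y|^\xi$.
  \end{enumerate}
\end{assumption}

Write $\|\cdot\|_r$ for the norm of $L^r(\Omega\times[0,T])$ and $\cL^p$ for the space of progressively measurable processes with finite $\|\cdot\|_p$-norm. An \textit{$L^p$-solution} is a process $X\in\cL^p$ that satisfies \eqref{eq:SVE} a.s.\ for each $t$. By Lemma~\ref{lem:conv} below, every $L^p$-solution has a continuous modification, which is again an $L^p$-solution. As in \cite{PS25}, uniqueness refers to these modifications.

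\begin{theorem}\label{thm:main}
  Under Assumption~\ref{ass}, any two $L^p$-solutions $X^1$ and $X^2$ of \eqref{eq:SVE} satisfy
  \[
    \P\big(X^1_t=X^2_t\text{ for all }t\in[0,T]\big)=1.
  \]
\end{theorem}

\begin{remark}
  Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{PS25}. That result assumes in addition that $\xi>\frac{1}{2(1-\alpha)}$ if $\alpha>0$, that $p>3+\frac{6\alpha}{1-2\alpha}=\frac{3}{1-2\alpha}$, that $x_0$ is H\"older continuous, and that the quotient $(\mu(t,x)-\mu(t,y))/(\sigma(t,x)-\sigma(t,y))$ is locally bounded.
\end{remark}

We use the following notation. Put $K(t):=t^{-\alpha}$ and $h_\epsilon:=\epsilon^{-1}\one_{[0,\epsilon]}$ for $\epsilon>0$. For $\beta,\gamma\in\cL^p$ and $\d S=\beta\dd t+\gamma\dd B$ with $S_0=0$, let
\[
  (k*\beta)_t:=\int_0^tk(t-s)\beta_s\dd s,\qquad (k*\d S)_t:=(k*\beta)_t+\int_0^tk(t-s)\gamma_s\dd B_s.
\]
All processes are set to zero at negative times, so that $(h_\epsilon*\d S)_t=\epsilon^{-1}(S_t-S_{t-\epsilon})$. We always take the continuous version of $K*\d S$. Finally, $\sgn(0):=1$, and for processes ``a.e.'' refers to $\P\otimes\d t$.

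\section{Proof of pathwise uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textit{Step~1:} By linear growth, $\mu(\cdot,X^i)$ and $\sigma(\cdot,X^i)$ belong to $\cL^p$, so Lemma~\ref{lem:conv} lets us take $X^1$ and $X^2$ continuous. Set
  \[
    Z:=X^1-X^2,\qquad b:=\mu(\cdot,X^1)-\mu(\cdot,X^2),\qquad a:=\sigma(\cdot,X^1)-\sigma(\cdot,X^2).
  \]
  Then $a,b\in\cL^p$ and
  \begin{equation}\label{eq:Z}
    Z=K*(b\dd t+a\dd B),\qquad |b|\leq C_\mu|Z|,\qquad |a|\leq C_\sigma|Z|^\xi.
  \end{equation}

  \textit{Step~2:} Let $\delta\in(0,1]$. Proposition~\ref{prop:corrector} provides $\nu,D\in\cL^p$, depending on $\delta$, such that the process $W:=K*(\nu\dd B-D\dd t)$ satisfies
  \[
    \nu=a\ \text{ a.e.\ on }\{|Z-W|\leq\delta\},\qquad \|W\|_2+\|D\|_2\leq C\,\|\one_{\{0<|Z|<2\delta\}}\|_2,
  \]
  with $C$ independent of $\delta$. By dominated convergence, $\|W\|_2+\|D\|_2\to0$ as $\delta\to0$.

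  \textit{Step~3:} The noise coefficient of
  \[
    Y:=Z-W=K*\big((b+D)\dd t+(a-\nu)\dd B\big)
  \]
  vanishes a.e.\ on $\{|Y|\leq\delta\}$. Proposition~\ref{prop:tanaka} therefore gives $\E|Y_t|\leq(K*\E|b+D|)(t)$. Hence the integrable function $m(t):=\E|Z_t|$ satisfies
  \begin{equation}\label{eq:gronwall}
    m\leq C_\mu\,K*m+R_\delta,\qquad\text{where}\quad R_\delta:=\E|W|+K*\E|D|.
  \end{equation}
  By Step~2,
  \[
    \|R_\delta\|_{L^1(0,T)}\leq\sqrt T\,\big(\|W\|_2+\|K\|_{L^1(0,T)}\|D\|_2\big)\to0\quad\text{as }\delta\to0.
  \]

  \textit{Step~4:} Choose $\lambda>0$ with $C_\mu\int_0^Te^{-\lambda t}K(t)\dd t\leq\frac12$. Integrating \eqref{eq:gronwall} against $e^{-\lambda t}$ yields
  \[
    \int_0^Te^{-\lambda t}m(t)\dd t\leq 2\|R_\delta\|_{L^1(0,T)}.
  \]
  Letting $\delta\to0$ shows that $Z=0$ a.e. Since $Z$ is continuous, it vanishes identically a.s.
\end{proof}

\begin{remark}
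  Steps~2--4 use only \eqref{eq:Z} and $a,b\in\cL^p$. This also gives uniqueness among all continuous adapted solutions, the class considered in \cite{Hub26}. For two such solutions, let $\tau_N:=\inf\{t:|X^1_t|+|X^2_t|\geq N\}\wedge T$ and multiply $a$ and $b$ by $\one_{[0,\tau_N)}$. The new coefficients are bounded. Their convolution with $K$ agrees with $Z$ on $[0,\tau_N]$, so it satisfies \eqref{eq:Z}. Thus $Z=0$ on $[0,\tau_N]$, and a.s.\ $\tau_N=T$ for large $N$.
\end{remark}

\section{Step~1: Stochastic convolutions}\label{sec:step1}

The two lemmas of this section are standard. Continuity is obtained by the factorization method of Da~Prato, Kwapie\'n and Zabczyk~\cite{DKZ87}. Let $q:=p/(p-1)$ and note that $q<2$.

\begin{lemma}\label{lem:basic}
  Let $k\in L^2(0,T)$ and $\gamma\in\cL^p$.
  \begin{enumerate}
    \item[(i)] The process $k*(\gamma\dd B)$ is defined for almost every $t$, and a jointly measurable version satisfies
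    \[
      \|k*(\gamma\dd B)\|_r\leq C_r\|k\|_{L^2(0,T)}\|\gamma\|_r\quad\text{for }r\in\{2,p\},\quad\text{with }C_2=1.
    \]
    \item[(ii)] If $f\in L^q(0,T)$, then $f*(k*(\gamma\dd B))=(f*k)*(\gamma\dd B)$ a.s.\ at each fixed $t\in[0,T]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q:=(k^2*\gamma^2)^{1/2}$. Young's convolution inequality, applied for fixed $\omega$, gives $\|Q\|_r\leq\|k\|_{L^2(0,T)}\|\gamma\|_r$. So (i) follows from It\^o's isometry and the Burkholder--Davis--Gundy inequality, applied for fixed $t$.

  For (ii) we use the stochastic Fubini theorem \cite[Theorem~2.2]{Ver12}. It allows one to interchange the integrals in $\int_0^t\int_0^t\psi(s,u)\dd B_u\dd s$ if $\psi$ is measurable for the product of the Borel $\sigma$-algebra in $s$ with the progressive $\sigma$-algebra in $(u,\omega)$, and $\int_0^t(\int_0^t\psi(s,u)^2\dd u)^{1/2}\dd s<\infty$ a.s. For $\psi(s,u):=f(t-s)k(s-u)\one_{\{u<s\}}\gamma_u$, the last integral equals $(|f|*Q)(t)$. It is a.s.\ finite by H\"older's inequality.
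\end{proof}

\begin{lemma}\label{lem:conv}
  Let $\beta,\gamma\in\cL^p$ and $\d S=\beta\dd t+\gamma\dd B$.
  \begin{enumerate}
    \item[(i)] The process $K*\d S$ is defined for every $t\in[0,T]$, has mean $K*\E\beta$, and has a continuous adapted version starting at zero.
    \item[(ii)] For each $\epsilon>0$, we have $h_\epsilon*\d S\in\cL^p$ and, a.s.,
    \begin{equation}\label{eq:commute}
      h_\epsilon*(K*\d S)=K*(h_\epsilon*\d S)\quad\text{on }[0,T].
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) As $2\alpha<1-\frac2p$, H\"older's inequality gives $\E\int_0^t(t-s)^{-2\alpha}\gamma_s^2\dd s<\infty$ for every~$t$. So the It\^o integral exists and is centred. The convolution of a function in $L^q(0,T)$ with one in $L^p(0,T)$ is continuous and vanishes at zero. This applies to $K*\beta$. For the stochastic part, pick $\kappa\in(\frac1p,\frac12-\alpha)$. By the Beta integral, $K=f*k$ with
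  \[
    f(t):=c\,t^{\kappa-1}\in L^q(0,T),\qquad k(t):=t^{-\alpha-\kappa}\in L^2(0,T)
  \]
  and a suitable $c>0$. By Lemma~\ref{lem:basic}, $k*(\gamma\dd B)$ has paths in $L^p(0,T)$, and $f*(k*(\gamma\dd B))$ is the required version of $K*(\gamma\dd B)$. It is adapted because the filtration is complete.

  (ii) The process $h_\epsilon*\d S$ is continuous and adapted, and it lies in $\cL^p$ by Young's inequality and Lemma~\ref{lem:basic}~(i). By Lemma~\ref{lem:basic}~(ii) and associativity of ordinary convolution, both sides of \eqref{eq:commute} equal $(h_\epsilon*K)*\d S$ a.s.\ at each fixed $t$. Both sides are continuous in $t$.
\end{proof}

\section{Step~2: Averaging the noise near zero}\label{sec:step2}

For $\nu\in\cL^p$ and $\epsilon>0$, define the continuous adapted process
\begin{equation}\label{eq:G}
  G_\epsilon\nu:=K*(\nu\dd B-D\dd t),\qquad\text{where}\quad D:=h_\epsilon*(\nu\dd B).
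\end{equation}
It is the error made when the noise $\nu\dd B$ is replaced by its moving average $D\dd t$.

\begin{lemma}\label{lem:average}
  There is a constant $c_\alpha>0$, depending only on $\alpha$, such that
  \[
    \|G_\epsilon\nu\|_2\leq c_\alpha\epsilon^{\frac12-\alpha}\|\nu\|_2\qquad\text{and}\qquad\|D\|_2\leq\epsilon^{-\frac12}\|\nu\|_2.
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:basic}~(ii), $G_\epsilon\nu=g_\epsilon*(\nu\dd B)$ with $g_\epsilon:=K-h_\epsilon*K$. We have $|g_1(t)|\leq t^{-\alpha}+2$ for all $t>0$, and $|g_1(t)|\leq K(t-1)-K(t)\leq(t-1)^{-\alpha-1}$ for $t\geq2$. Hence $c_\alpha:=\|g_1\|_{L^2(0,\infty)}$ is finite, and it is positive since $g_1\neq0$ near zero. The scaling $g_\epsilon(\epsilon t)=\epsilon^{-\alpha}g_1(t)$ gives $\|g_\epsilon\|_{L^2(0,\infty)}=c_\alpha\epsilon^{1/2-\alpha}$. Moreover, $\|h_\epsilon\|_{L^2(0,\infty)}=\epsilon^{-1/2}$. Now apply Lemma~\ref{lem:basic}~(i).
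\end{proof}

We have to average the noise wherever the corrected process $Z-W$, rather than $Z$ itself, is small. This leads to a fixed point problem.

\begin{proposition}\label{prop:corrector}
  Let $Z$ be progressively measurable and let $a\in\cL^p$ satisfy $|a|\leq C_\sigma|Z|^\xi$. For every $\delta\in(0,1]$ there are $\nu,D\in\cL^p$ such that, with $W:=K*(\nu\dd B-D\dd t)$,
  \begin{enumerate}
    \item[(i)] $\nu=a$ a.e.\ on $\{|Z-W|\leq\delta\}$;
    \item[(ii)] $\|W\|_2+\|D\|_2\leq C\rho_\delta$, where $\rho_\delta:=\|\one_{\{0<|Z|<2\delta\}}\|_2$ and $C$ depends only on $\alpha$ and $C_\sigma$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $\Lambda:=2C_\sigma\delta^{\xi-1}$ and
  \[
    F_t(w):=\sgn(a_t)\Big(|a_t|-\Lambda\big(|Z_t-w|-\delta\big)^+\Big)^+,\quad w\in\R.
  \]
  Then $F_t$ is $\Lambda$-Lipschitz, $|F_t|\leq|a_t|$, and $F_t(w)=a_t$ if $|Z_t-w|\leq\delta$. If $|Z_t|\geq2\delta$, then
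  \[
    \Lambda(|Z_t|-\delta)\geq C_\sigma\delta^{\xi-1}|Z_t|\geq C_\sigma|Z_t|^\xi\geq|a_t|,
  \]
  so $F_t(0)=0$. If $Z_t=0$, then $a_t=0$ and again $F_t(0)=0$. Consequently,
  \begin{equation}\label{eq:F0}
    \|F(0)\|_2\leq2C_\sigma\delta^\xi\rho_\delta.
  \end{equation}

  Define $\epsilon>0$ by
  \begin{equation}\label{eq:eps}
    \Lambda\,c_\alpha\,\epsilon^{\frac12-\alpha}=\tfrac12.
  \end{equation}
  The set $\{\nu\in\cL^p:|\nu|\leq|a|\text{ a.e.}\}$ is complete for $\|\cdot\|_2$, and $\nu\mapsto F(G_\epsilon\nu)$ maps it into itself. Since $G_\epsilon$ is linear, Lemma~\ref{lem:average} and \eqref{eq:eps} show that this map is a contraction with constant~$\frac12$. Let $\nu$ be its fixed point and let $D$ be as in \eqref{eq:G}, so that $W=G_\epsilon\nu$. Then $\nu=F(W)$ a.e., which proves~(i).

  Furthermore, $\|\nu\|_2\leq\|F(0)\|_2+\frac12\|\nu\|_2$, so $\|\nu\|_2\leq4C_\sigma\delta^\xi\rho_\delta$ by \eqref{eq:F0}. From \eqref{eq:eps} we get $\epsilon^{-1/2}=(4c_\alpha C_\sigma\delta^{\xi-1})^{1/(1-2\alpha)}$. Lemma~\ref{lem:average} now yields
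  \[
    \|W\|_2\leq\frac{\|\nu\|_2}{2\Lambda}\leq\delta\rho_\delta,\qquad
    \|D\|_2\leq4C_\sigma(4c_\alpha C_\sigma)^{\frac{1}{1-2\alpha}}\,\delta^{\frac{2\xi(1-\alpha)-1}{1-2\alpha}}\rho_\delta.
  \]
  The last exponent of $\delta$ is non-negative because $\xi\geq\frac{1}{2(1-\alpha)}$. This proves~(ii).
\end{proof}

\section{Step~3: A Tanaka inequality without local time}\label{sec:step3}

We begin with a deterministic inequality of Kato type. It is a form of the well-known convexity inequality for fractional derivatives, see e.g.\ \cite{KSVZ16,Web25}.

\begin{lemma}\label{lem:kato}
  Let $v\in C([0,T])$ and suppose that $y:=K*v$ belongs to $C^1([0,T])$. Then
  \[
    |y|\leq K*(\sgn(y)\,v)\quad\text{on }[0,T].
  \]
\end{lemma}

\begin{proof}
  The function $|y|$ is Lipschitz and vanishes at zero. If $\alpha=0$, the claim follows from $|y|'=\sgn(y)y'=\sgn(y)v$ almost everywhere.

  Let $\alpha>0$ and $L(t):=t^{\alpha-1}/(\Gamma(\alpha)\Gamma(1-\alpha))$, so that $K*L=1$. Differentiating the identity $1*v=L*y=1*(L*y')$ gives $v=L*y'$. Fix $t\in(0,T]$ and put $u:=|y|-\sgn(y(t))\,y$. This function is Lipschitz and non-negative, and $u(0)=u(t)=0$. In particular, $L(t-s)u(s)\to0$ as $s\uparrow t$. Integrating by parts and using $L'<0$, we obtain
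  \[
    (L*|y|')(t)-\sgn(y(t))\,v(t)=\int_0^tL(t-s)u'(s)\dd s=\int_0^tL'(t-s)u(s)\dd s\leq0.
  \]
  Thus $L*|y|'\leq\sgn(y)v$ on $(0,T]$. It remains to convolve with $K\geq0$ and to note that $K*L*|y|'=|y|$.
\end{proof}

\begin{proposition}\label{prop:tanaka}
  Let $\beta,\gamma\in\cL^p$ and $Y:=K*(\beta\dd t+\gamma\dd B)$. Suppose that, for some $\delta>0$, we have $\gamma=0$ a.e.\ on $\{|Y|\leq\delta\}$. Then, a.s.,
  \begin{equation}\label{eq:tanaka}
    |Y|\leq K*\big(|\beta|\dd t+\sgn(Y)\gamma\dd B\big)\quad\text{on }[0,T].
  \end{equation}
  In particular, $\E|Y_t|\leq(K*\E|\beta|)(t)$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
  Consider the continuous martingales
  \[
    M^+:=\int_0^\cdot\one_{\{Y_s>\delta\}}\gamma_s\dd B_s,\qquad M^-:=\int_0^\cdot\one_{\{Y_s<-\delta\}}\gamma_s\dd B_s,
  \]
  and set
  \[
    S:=\int_0^\cdot\beta_s\dd s+M^++M^-,\qquad\bar S:=\int_0^\cdot|\beta_s|\dd s+M^+-M^-.
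  \]
  By the assumption on $\gamma$, we have $Y=K*\d S$, and the right-hand side of \eqref{eq:tanaka} is $\bar Y:=K*\d\bar S$.

  Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant \cite[Proposition~IV.1.13]{RY99}. Fix an $\omega$ for which this holds for $M^+$ and $M^-$, and for which \eqref{eq:commute} holds for $S$ and $\bar S$ with all $\epsilon\in\{1,\frac12,\frac13,\dots\}$. Let $\eta\in\{1,\frac12,\frac13,\dots\}$ be so small that the continuous path $Y$ oscillates by at most $\delta$ on every interval of length $\eta$. Put
  \[
    y:=h_\eta*Y,\qquad v:=h_\eta*\d S,\qquad\bar v:=h_\eta*\d\bar S.
  \]
  Then $v$ is continuous, $y=K*v$ by \eqref{eq:commute}, and $y\in C^1([0,T])$ with $y'(t)=\eta^{-1}(Y_t-Y_{t-\eta})$.

  Recall that $y(t)$ is the average of $Y$ over $[t-\eta,t]$. If $y(t)\geq0$, then $Y\geq-\delta$ on this interval, so $M^-$ is constant there. If $y(t)<0$, then $Y\leq\delta$ on this interval, so $M^+$ is constant there. In both cases, writing $\Delta M^\pm:=M^\pm_t-M^\pm_{t-\eta}$, we have
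  \[
    \sgn(y(t))\,(\Delta M^++\Delta M^-)=\Delta M^+-\Delta M^-,
  \]
  and therefore $\sgn(y(t))v(t)\leq\bar v(t)$. Lemma~\ref{lem:kato} and \eqref{eq:commute} give
  \[
    |h_\eta*Y|\leq K*\bar v=h_\eta*\bar Y\quad\text{on }[0,T].
  \]
  As $Y$ and $\bar Y$ are continuous and start at zero, letting $\eta\to0$ proves \eqref{eq:tanaka}. The last assertion follows by taking expectations and using Lemma~\ref{lem:conv}~(i).
\end{proof}

\end{document}
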